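# Fragments of ALC with arbitrary Boolean operators and arbitrary quantifiers: a complete complexity classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier and Schneider classified satisfiability under general axioms for fragments of ALC built from arbitrary Boolean operators and a subset of {∃, ∀}. We remove the restriction on quantifiers, allowing any finite set of quantifiers, of any arity, that ALC can define over the successors of a role. For every such fragment, non-subsumption is complete for NL, P, NP or EXPTIME. Each of the four satisfiability problems is either trivial or complete for the same class. The criterion is decidable, and no case remains open.

## 1. Previous work and what is new

Meier and Schneider [1, 2] study fragments of ALC given by a finite set $B$ of Boolean functions and a set $Q\subseteq\{\exists,\forall\}$. Their classification in [1] leaves ontology satisfiability for ∃ with disjunction between P and EXPTIME. Meier [3] treats subsumption for the same fragments. He leaves gaps for the Post clones $\mathsf L_2$ (every $Q$), $\mathsf D_1$ and $\mathsf D_2$ (nonempty $Q$), and $\mathsf I_2$ (both quantifiers).

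The recent survey [4] calls these fragments *simple*. It notes that, for fragments generated by other modal connectives, results tend to be negative or restricted in scope. Gorín and Schröder [5] give sufficient conditions for tractability of conjunctive fixpoint logics with general modalities.

Theorem 1 classifies all five problems for arbitrary $B$ and **arbitrary quantifiers**. To my knowledge, no complete classification was known beyond $Q\subseteq\{\exists,\forall\}$. Its specialization to those four sets, Corollary 2, closes all the gaps above and corrects several entries of [1].

We use two known bounds:

- ALC ontology satisfiability is in EXPTIME [8].
- Subsumption with general TBoxes in $\mathcal{FL}_0$ (constructors ⊤, ⊓, ∀) is EXPTIME-hard [6, 7].

We also borrow Schaefer's definability method [9], Lewis's simulation of constants by variables [10], Pratt's type elimination [11], and the use of least types from $\mathcal{EL}$ [6].

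## 2. The theorem

A *$k$-ary quantifier* is a function $q$ from subsets of $\{0,1\}^k$ to $\{0,1\}$. The concept $q\,r.(C_1,\dots,C_k)$ holds at $d$ iff $q(S)=1$, where $S$ is the set of truth-value vectors of $(C_1,\dots,C_k)$ at the $r$-successors of $d$. Equivalently, $q$ is an arbitrary Boolean combination of concepts $\exists r.\beta(C_1,\dots,C_k)$ with $\beta$ Boolean. Its *diagonal* is the unary quantifier $q(x,\dots,x)$.

Write ${\downarrow}S$ and ${\uparrow}S$ for closure in the coordinatewise order. Call $q$

- *local* if it is constant on nonempty sets;
- *down-invariant* if $q(S)=q({\downarrow}S)$ for all $S$;
- *up-invariant* if $q(S)=q({\uparrow}S)$ for all $S$.

Fix finite sets $B$ of Boolean functions and $Q$ of quantifiers. Adding dummy arguments, assume all quantifiers have the same arity $k\ge1$. Concepts are built from concept names using $B$ and $Q$, with any role names. A TBox is a finite set of inclusions $C\sqsubseteq D$. An ontology may also contain assertions $C(a)$ and $r(a,b)$. The problems are:

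- **TSAT, OSAT:** does a TBox, respectively an ontology, have a model?
- **TCSAT, OCSAT:** does it have a model in which a given concept is nonempty?
- **NSUB:** does a TBox have a model violating a given inclusion?

**Lifts.** For a finite variable set $W$, an *atom* is an expression $q(\bar x)$ with $q\in Q$ and $\bar x\in W^k$. A set $S\subseteq\{0,1\}^W$ of *points* gives this atom the value $q(\{s(\bar x):s\in S\})$. Let $\mathrm{Th}(S)$ be the vector of values of all atoms. For $X\subseteq\{0,1\}^W$ put
$$\mathrm{Lift}(X)=\{\mathrm{Th}(S):S\subseteq X\}.$$

Let $\mathcal K$ be the least class of Boolean relations that

- contains $\le$ and the graphs of the functions in $B$;
- is closed under primitive positive (pp) definitions, that is, conjunction, substitution of variables and existential quantification;
- contains $\mathrm{Lift}(X)$ for every nonempty $X\in\mathcal K$.

We say $\mathcal K$ *has conjunction* if it contains $x\wedge y\to z$. It *has disjunction* if it contains $x\to y\vee z$.

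**Constant models.** Let $Z$ be the largest subset of $\{0,1\}$ such that, for each $z\in Z$:

- $f(z,\dots,z)=z$ for every $f\in B$;
- some $S_z\subseteq Z$ gives the diagonal of every $q\in Q$ the value $z$.

**Theorem 1.** Let $\mathcal C$ be given by the first case that applies.

1. EXPTIME, if $\mathcal K$ has conjunction and some $q\in Q$ is not down-invariant, or $\mathcal K$ has disjunction and some $q\in Q$ is not up-invariant.
2. NP, if $\mathcal K$ has both conjunction and disjunction.
3. NL, if $\mathcal K$ has neither and every $q\in Q$ is local.
4. P, otherwise.

Then NSUB is $\mathcal C$-complete. The other four problems are also $\mathcal C$-complete, except in the following cases, where every instance is satisfiable:

- TSAT, if $Z\neq\emptyset$;
- TCSAT, if $1\in Z$;
- OSAT and OCSAT, if $1\in Z$ and $S_1$ can be chosen to contain $1$.

All these conditions are decidable from the truth tables of $B$ and $Q$.

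Reductions are logspace for NL and P, and polynomial-time otherwise.

Let $\mathsf E$ and $\mathsf V$ consist of the constants together with the conjunctions, respectively the disjunctions, of variables. Let $\mathsf N$ consist of the functions with at most one essential argument.

**Corollary 2.** For $Q\subseteq\{\exists,\forall\}$, the class $\mathcal C$ is as follows.

| $Q$ | $\mathcal C$ |
|---|---|
| $\emptyset$ | NL if $B\subseteq\mathsf N$; otherwise P if $B\subseteq\mathsf E$ or $B\subseteq\mathsf V$; otherwise NP |
| $\{\exists\}$ | P if $B\subseteq\mathsf E$; otherwise EXPTIME |
| $\{\forall\}$ | P if $B\subseteq\mathsf V$; otherwise EXPTIME |
| $\{\exists,\forall\}$ | EXPTIME, even for $B=\emptyset$ |

TSAT is trivial iff all of $B$ preserves $0$ or all of $B$ preserves $1$. TCSAT, OSAT and OCSAT are trivial iff all of $B$ preserves $1$.

Thus the open cases of [1] are EXPTIME-complete. So are $\mathrm{TSAT}_\forall(\mathsf E)$, $\mathrm{TSAT}_\exists(\mathsf V)$, $\mathrm{TCSAT}_\exists(\mathsf V)$ and $\mathrm{TCSAT}_\exists(\mathsf V_0)$, which [1] lists as P-complete. The first correction is easy to check directly. For an $\mathcal{FL}_0$ TBox $\mathcal T$ and a fresh role $r$,
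$$\mathcal T\not\models u\sqsubseteq v\iff \mathcal T\cup\{\top\sqsubseteq\forall r.u,\ \forall r.v\sqsubseteq\bot\}\text{ is satisfiable}.$$
I have not verified which of these entries the journal version [2] revises, and claim no priority for them individually.

## 3. Tools

**Normal form.** Naming subconcepts, in logspace, gives axioms of the forms $x\sqsubseteq y$, $y\equiv f(\bar x)$ and $y\equiv q\,r.(\bar x)$. Each quantified concept gets one name, and assertions and queries use only names. Each axiom then has an ALC translation of constant size, so all five problems are in EXPTIME. The *type* of an element is its assignment to the names.

**Duality.** Complementing all concepts reverses inclusions and replaces each constructor by its dual. It preserves the complexity of NSUB and complements the tuples of every relation in $\mathcal K$. It exchanges conjunction with disjunction, and down-invariance with up-invariance.

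**Clauses.** A *prime implicate* of a relation is a minimal non-tautological clause valid in it. A relation is *Horn*, *dual Horn* or *Krom* if it is closed under $\wedge$, $\vee$ or majority, respectively. Equivalently, its prime implicates have at most one positive literal, at most one negative literal, or at most two literals. These properties survive pp-definitions and fixing coordinates. The graph of $f$ is Horn iff $f\in\mathsf E$, and dual Horn iff $f\in\mathsf V$.

**Lemma 3.** Fix finitely many relations $R\in\mathcal K$. Axioms "every element satisfies $R(\bar x)$" can be eliminated from instances of the five problems in logspace.

*Proof.* We construct a TBox $G_R$, using $\bar x$ and private names and roles, such that:

- every element of every model satisfies $R(\bar x)$;
- for each $a\in R$, some model with domain $\mathbb N$ has $\bar x=a$ everywhere.

This is immediate for $\le$ and for graphs. It is preserved by pp-definitions if private symbols are kept disjoint.

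For $\mathrm{Lift}(X)$, take $G_X$, make its names private, and define a new name for each atom using a fresh role $r$. The first property is clear. To realize $\mathrm{Th}(S)$ everywhere, take the disjoint union of the models for all $a\in X$. Link every element by $r$ to one representative of each $s\in S$.

Now replace each axiom $R(\bar x)$ by a fresh copy of $G_R$. A model of the new instance is a model of the old one. Conversely, replace each element $d$ of an old model by $\{d\}\times\mathbb N$, and each edge by all edges between the corresponding copies. This preserves all concepts. On $\{d\}\times\mathbb N$, interpret the private symbols by the model for $a=\bar x(d)$. ∎

Call a clause *forbidden* if it has at least three literals and both signs occur.

**Lemma 4.**

(a) Every prime implicate of a nonempty relation in $\mathcal K$ belongs to $\mathcal K$. A forbidden one yields conjunction if it has two negative literals, and disjunction if it has two positive literals.

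(b) If $\mathcal K$ has conjunction but not disjunction, all its relations are Horn.

(c) If $\mathcal K$ has neither, then $B\subseteq\mathsf N$.

*Proof.* (a) Add a variable $x'\ge x$ for each positive literal and $x'\le x$ for each negative literal. Project onto the new variables. By primeness, each literal is the only true one in some tuple, so the projection is exactly the clause. For the second claim, identify variables of equal sign.

(b) Otherwise (a) puts $u\vee y$ in $\mathcal K$. Then $\exists u\,[(u\vee y)\wedge(x\wedge u\to z)]$ is disjunction.

(c) If $f\in B\setminus\mathsf N$, then $f$ or $\neg f$ has a prime implicant with at least two literals. So the graph of $f$ has a prime implicate with at least three. If $f$ is monotone, this clause is forbidden.

If $f$ is not monotone, its graph is neither Horn nor dual Horn. By (a), $\mathcal K$ then contains $x\vee y$ and $\neg x\vee\neg y$, and hence $x\ne y$. We can therefore change signs to make the clause forbidden. ∎

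The next three devices assume that $\mathcal K$ has conjunction.

**Guards.** Take fresh variables $T,F$ and impose $F\le x\le T$ for every variable $x$. Call a point *proper* if $T=1$ and $F=0$. Every other point is all-0 or all-1. To impose a Horn clause on proper points, add $T$ to its body and use $F$ as its head if it has none. The result is pp-definable by chaining conjunction. If disjunction is also available, the same works for arbitrary clauses.

**Demanding a marker.** Suppose $q(S^1)=1$, $q(S^0)=0$ and $\bar0\in S^0\cap S^1$. To *demand* a variable $m$, take fresh tuples $\bar x^m,\bar y^m$, each of whose variables implies $m$. Require $q(\bar x^m)=1$ and $q(\bar y^m)=0$.

A set meeting this requirement has a point with $\bar x^m\neq\bar y^m$. That point is proper and satisfies $m$. Conversely, any set of proper points containing an $m$-point can be expanded to meet the requirement. Copy the $m$-points so that $(\bar x^m,\bar y^m)$ ranges over $S^1\times S^0$, and use zeros elsewhere.

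**Excluding the all-1 point.** Suppose $q$ is nonlocal but has a constant value $\varepsilon$ on sets containing $\bar1$. Requiring $q(\bar h)=1-\varepsilon$ for a fresh tuple $\bar h$ excludes the all-1 point. Any nonempty set of proper points can be expanded, by copying, to meet this requirement.

## 4. The EXPTIME lower bound

**Lemma 5.** In case 1 of Theorem 1, NSUB is EXPTIME-hard.

*Proof.* By duality, assume $\mathcal K$ has conjunction and $q$ is not down-invariant. Take an $\mathcal{FL}_0$ instance $\mathcal T\not\models u\sqsubseteq v$. Normalize $\mathcal T$ to propositional definite Horn axioms and axioms of the forms $I\sqsubseteq\forall r.J$ and $\forall r.G\sqsubseteq H$, all on names.

For an axiom $\forall r.G\sqsubseteq H$, let $I_i\sqsubseteq\forall r.J_i$ list the axioms of the first form with the same role. A *witness* for a type $t$ is a type $t'$ with $t'(J_i)\ge t(I_i)$ for all $i$, and with $t'(G)=0$ if $t(H)=0$.

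Call a set $Y$ of types *good* if its members satisfy the propositional axioms and, for each axiom $\forall r.G\sqsubseteq H$, every $t\in Y$ with $t(H)=0$ has a witness in $Y$. The types of a model form a good set. Conversely, a good set becomes a model when types are linked to their witnesses. So the instance is positive iff some good set contains a type with $u=1,v=0$. Adding the all-1 type preserves goodness and supplies witnesses also when $t(H)=1$.

We build a TBox using Lemma 3 and guards. All conditions below are Horn and are imposed on proper elements. Include the propositional axioms. For each axiom $\forall r.G\sqsubseteq H$, use a fresh role $\rho$ and fresh variables, and write $q(\bar x)$ for a name defined as $q\,\rho.(\bar x)$. Impose
$$q(\bar x)=1,\qquad q(\bar y)\to H,\qquad G\to\bar x=\bar y.$$
A proper element $d$ outside $H$ then has a $\rho$-successor $e$ with $\bar x\ne\bar y$. This $e$ is proper and outside $G$. We add conditions ensuring $J_i(e)\ge I_i(d)$.

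*Case A: $q$ has a constant value $\varepsilon$ on sets containing $\bar0$.* Since $q$ is nonlocal, there are nonempty $S^0,S^1$ with $q(S^j)=j$. For fresh tuples $\bar z^i$ impose
$$I_i\to q(\bar z^i)=1-\varepsilon,\qquad z^i_l\to J_i\quad(1\le l\le k).$$
If $I_i$ holds at $d$, no successor has $\bar z^i=\bar0$. So $J_i$ holds at $e$.

*Case B: otherwise.* Choose $S^0,S^1$ containing $\bar0$ with $q(S^j)=j$. Call a downset $D$ *bad* if $q(S)\neq q(D)$ for some $S$ with ${\downarrow}S=D$. A bad downset exists. If the full cube is bad, let $D$ be the cube. Otherwise $q$ is constant on sets containing $\bar1$; take any bad $D$ and exclude all-1 successors.

Choose $S$ maximal with ${\downarrow}S=D$ and $q(S)\ne q(D)$. Then
$$S\subseteq S'\subseteq D\ \text{ and }\ q(S')=q(S)\quad\Longrightarrow\quad S'=S.\tag{1}$$
Pick $b\in D\setminus S$, an $s\in S$ above $b$, and a position $l$ with $b_l=0$ and $s_l=1$.

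Let every variable in $\bar x,\bar y$ imply a fresh variable $m$. Demand a marker $m_a$ for each $a\in S$. For fresh tuples $\bar z^i$ impose
$$\bar z^i\in D,\qquad m_a\to\bar z^i=a,\qquad m\to\bar z^i\in\{b,s\},$$
$$m\wedge z^i_l\to J_i,\qquad I_i\to q(\bar z^i)=q(S).$$
These are Horn because $D$ and $\{b,s\}$ are closed under $\wedge$.

The set $S'$ of $\bar z^i$-values at successors of $d$ contains $S$, because of the markers. It is contained in $D$, since $\bar0\in D$ and all-1 successors are excluded unless $\bar1\in D$. If $I_i$ holds at $d$, then (1) gives $b\notin S'$. Since $e$ satisfies $m$, it has $\bar z^i=s$ and hence satisfies $J_i$.

In both cases, the types of proper elements, restricted to the names of $\mathcal T$, form a good set. Any element of $u\setminus v$ is proper. So a positive new instance gives a positive old one.

Conversely, let $Y$ be a good set containing the all-1 type and a type with $u=1,v=0$. As elements, take all proper extensions of types in $Y$ to the fresh variables that satisfy the conditions not mentioning $q$. Extension by zeros always qualifies.

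For an element over $t$ and an axiom $\forall r.G\sqsubseteq H$, choose a witness $t'\in Y$. Put $P=S^1\times S^0$ if $t(H)=0$, and $P=\{(a,a):a\in S^1\}$ otherwise. Use the following $\rho$-successors over $t'$, with unmentioned fresh variables zero.

- In Case A, let $(\bar x,\bar y)$ range over $P$. Independently, let $\bar z^i$ range over $S^{1-\varepsilon}$ for each $i$ with $t(I_i)=1$.
- In Case B, take points with $m=1$ and $(\bar x,\bar y)$ ranging over $P$. On them put $\bar z^i=s$ if $t(I_i)=1$, and $\bar z^i=b$ otherwise. For each $a\in S$, add a point with $m_a=1$ and all $\bar z^i=a$. Then expand to meet the marker and exclusion requirements.

In Case B, the added points have $\bar x=\bar y=\bar0$, which is harmless because $\bar0\in S^0\cap S^1$. All conditions now hold, and $u\setminus v$ is nonempty. ∎

## 5. Structure in cases 3 and 4

For nonempty $X\in\mathcal K$ and $m\ge0$ define
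$$\mathrm{Live}_m(X)=\{(\mathrm{Th}(S),s_1,\dots,s_m):\emptyset\neq S\subseteq X,\ s_1,\dots,s_m\in S\}.$$
The $s_i$ will represent successors asserted in an ontology. Note that $\mathrm{Lift}(X)=\mathrm{Live}_0(X)\cup\{\mathrm{Th}(\emptyset)\}$.

Identify a point with its set of true variables. For a set $c$ of variables, $\Diamond c$ says that some point contains $c$. For a literal $\ell$, $\Diamond\ell$ and $\Box\ell$ say that some point, respectively every point, satisfies $\ell$.

A family of quantifiers has *diamond form* if, on nonempty sets, one of the following holds (empty conjunctions are allowed):

- (+) each member is $0$ or a conjunction of statements $\Diamond c$;
- (−) each member is $0$ or a conjunction of statements $\neg\Diamond c$.

### 5.1 Conjunction only

**Lemma 6.** If $\mathcal K$ has conjunction but not disjunction, and all quantifiers are down-invariant, then $Q$ has diamond form.

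*Proof.* This is clear if all quantifiers are local. Otherwise some $q_0$ takes different values on two nonempty downsets $D$ and $D\cup\{c_0\}$. Both contain $\bar0$, and $q_0$ is constant on sets containing $\bar1$. So we can demand markers and exclude the all-1 point.

Fix $q\in Q$. Take a tuple $\bar x$, a tuple $\bar y^c$ for each nonzero $c\in\{0,1\}^k$, and a marker $m_a$ for each $a\in D$. On proper points impose the Horn conditions
$$\bar y^c\in D\cup\{c_0\},\qquad \bar y^c\ge c_0\leftrightarrow\bar x\ge c,\qquad m_a\to(\bar x=\bar0\wedge\bar y^c=a).$$
Demand all $m_a$ and exclude the all-1 point. This amounts to fixing coordinates in the lift of a relation in $\mathcal K$.

For a set meeting these requirements, let $E$ be the downset generated by its $\bar x$-values. Its $\bar y^c$-values form $D\cup\{c_0\}$ if $c\in E$, and $D$ otherwise.

Every nonempty downset $E$ occurs. Indeed, take the marker points and, for each $e\in E$, an unmarked point with $\bar x=e$. At that point put $\bar y^c=c_0$ for $c\le e$, and $\bar y^c=\bar0$ otherwise.

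By Lemma 4(b), the set of vectors
$$\bigl(q(E),\ (q_0(D)\oplus[c\in E])_{c\ne\bar0}\bigr),\qquad E\text{ a nonempty downset},$$
is therefore closed under $\wedge$.

If $q_0(D)=0$, this says $q(E\cap E')=q(E)\wedge q(E')$. The downsets satisfying $q$, if any, are then exactly those containing a least one. This gives (+).

If $q_0(D)=1$, it says $q(E\cup E')=q(E)\wedge q(E')$. They are then exactly those contained in a greatest one, giving (−). The alternative does not depend on $q$. ∎

### 5.2 Neither conjunction nor disjunction

**Lemma 7.** Suppose $\mathcal K$ has neither. On nonempty sets, the diagonal of each nonlocal quantifier is $\Diamond x$, $\Box x$, $\neg\Diamond x$ or $\neg\Box x$. Moreover, possibly after dualizing, one of the following holds.

- (K) All relations in $\mathcal K$, and all $\mathrm{Live}_m(X)$, are Krom.
- (H) All relations in $\mathcal K$ are Horn, and $Q$ can be replaced by a family in diamond form without changing any $\mathrm{Live}_m(X)$ for $X\in\mathcal K$.

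*Proof.* By Lemma 4, no lift has a forbidden prime implicate. If all quantifiers are local, go directly to Step 3.

Otherwise take a nonlocal $q_0$. In $\mathrm{Lift}(X\times\{0,1\}^k)$, fix the atom $q_0(\bar h)$ on the new variables to $1-q_0(\emptyset)$, and project onto the old atoms. The result is $\mathrm{Live}_0(X)$. Its prime implicates are subclauses of those of the lift, so none is forbidden.

Let $\models$, satisfiability and validity refer to nonempty subsets of a relation $X\in\mathcal K$, unconstrained unless specified. For sets $\Gamma,\Delta$ of atoms we obtain:

> (∗) If $\bigwedge\Gamma\models\bigvee\Delta$, then $\bigwedge\Gamma$ is unsatisfiable, or $\bigvee\Delta$ is valid, or $\alpha\models\beta$ for some $\alpha\in\Gamma$ and $\beta\in\Delta$.

This principle is unchanged if the values of all quantifiers are negated.

**Step 1: each quantifier is monotone or antitone in each argument.**

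Suppose $q$ is neither in position $l$. Over a chain $z_1\le\dots\le z_n$ with $n=2^k+2$, put $\alpha_j=q(\bar x[l:=z_j])$. These atoms can be all true or all false, and none entails another. By (∗), some set makes their values alternate.

But as $j$ grows, each of the $2^k$ argument vectors enters or leaves the set of realized vectors at most once. So there are at most $2^k$ changes, a contradiction.

The same argument applies to diagonals. A nonconstant diagonal is thus one of the four listed.

**Step 2: a nonlocal $q$ has a nonconstant diagonal.**

Put $x$ in its monotone positions and $y$ in the others, obtaining $p(x,y)$. Then $p(\{10\})=1$ and $p(\{01\})=0$. Suppose the diagonal is constant. Negating values and exchanging $x,y$ if necessary, assume it is $0$. By monotonicity, $p$ can then be true only if $10$ occurs.

Over $z_1\le z_2\le z_3\le z_4$, put $p_{ij}=p(z_j,z_i)$ for $i<j$.

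Suppose first that $p(\{10,00\})=p(\{10,11\})=0$. Then also $p(\{10,00,11\})=0$, so $p_{ij}$ says that every point satisfies $z_j\wedge\neg z_i$. Hence $p_{13}\wedge p_{24}\models p_{23}$. This violates (∗), as the singletons $0011$, $0111$ and $0001$ show.

In the remaining case, we claim $p_{13}\models p_{12}\vee p_{23}$. Assume $p_{13}$ and consider the values of $(z_1,z_2,z_3)$.

- If $001$ is absent or $000$ is present, then $p_{12}$ sees the same set of vectors as $p_{13}$.
- If $011$ is absent or $111$ is present, then $p_{23}$ does.
- Otherwise they see $\{10,00\}$ and $\{10,11\}$, one of which satisfies $p$.

This again violates (∗), as the singletons $011$, $001$ and $000$ show.

**Step 3: if every quantifier has at most one essential argument, then (K) holds.**

Let $X\in\mathcal K$ be nonempty and Krom. On nonempty sets, prescribing an atom's value gives a constant condition or a condition $\Box\ell$ or $\Diamond\ell$.

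Consider a partial assignment to $\mathrm{Live}_m(X)$ with no constantly false condition. Let $\Lambda$ be its set of boxed literals. The assignment extends to a tuple iff each of the following is consistent with $X$:

- $\Lambda$;
- $\Lambda$ together with any one diamond literal;
- $\Lambda$ together with the prescribed bits of any one $s_i$.

Since $X$ is Krom, each failure involves at most two literals. So $\mathrm{Live}_m(X)$ is Krom.

Suppose $\mathrm{Lift}(X)$ has a prime implicate with at least three literals. They have the same sign, say negative; the other sign is symmetric. We then have a minimal set $\Gamma$ of at least three atoms that no subset of $X$ makes all true.

Choose a minimal $M\subseteq\Gamma$ that no *nonempty* subset makes all true. Then $|M|\le2$, so $\emptyset$ makes $M$ true. Some member of $\Gamma$ is false at $\emptyset$. Minimality of $\Gamma$ therefore forces $|M|=2$, say $M=\{\alpha_1,\alpha_2\}$. Each $\alpha_i$ takes both values on nonempty sets.

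Project $X$ onto their variables, and let $\beta$ be a copy of $\alpha_1$ on fresh unconstrained variables. Then $\alpha_1\wedge\alpha_2\to\beta$ is a forbidden prime implicate of the lift, a contradiction.

So lifting preserves the Krom property within $\mathcal K$. Lemma 4(c) and induction on the construction of $\mathcal K$ give (K).

**Step 4: the remaining case.**

Now let $q$ have at least two essential arguments. After dualizing, its diagonal is $\Diamond x$ or $\neg\Diamond x$. In the latter case, negate all quantifier values in the notation below, keeping $\mathcal K$ fixed. This will yield form (−) instead of (+).

Consider any quantifier $p$ with diagonal $\Diamond x$. If an essential position $l$ were antitone, we would have
$$p(\bar x[l:=z])\models\Diamond x_l\vee p(\bar x).$$
This violates (∗): neither disjunct is entailed, and both fail at $\{\bar0\}$. So $p$ is monotone.

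For essential $l$, we then have $p(\bar x)\models\Diamond x_l\vee p(\bar x[l:=z])$, and (∗) gives $p(\bar x)\models\Diamond x_l$. Let $c(\alpha)$ be the set of variables in essential positions of a $p$-atom $\alpha$. Using monotonicity and the diagonal for the first entailment, we get
$$\Diamond c(\alpha)\ \models\ \alpha\ \models\ \bigwedge_{x\in c(\alpha)}\Diamond x.\tag{2}$$

Let $\delta(x,w)$ be $q$ with $x$ in one essential position and $w$ elsewhere. By (2), the following entailments hold, and each would violate (∗) if available:
$$\Box x\wedge\Diamond w\models\delta(x,w),\qquad \Diamond w\models\neg\Box x\vee\delta(x,w),$$
$$\Diamond w\models\delta(x,w)\vee\delta(y,w)\quad\text{over the relation }x\vee y.$$
So no diagonal is $\Box x$ or $\neg\Box x$, and the relation $x\vee y$ is not in $\mathcal K$. By Lemma 4(a), all relations in $\mathcal K$ are Horn.

Suppose two diagonals $\alpha,\alpha'$ equal $\Diamond x$ and $\neg\Diamond x$ on nonempty sets. If they agree at $\emptyset$, then $\alpha(x)\wedge\alpha'(x)\to\alpha(y)$ or $\alpha(y)\to\alpha(x)\vee\alpha'(x)$ is a forbidden prime implicate of a lift. If they differ at $\emptyset$, the lift defines $\ne$, which is not Horn.

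Hence every nonlocal quantifier has diagonal $\Diamond x$ and satisfies (2).

**Step 5: each atom $\alpha$ of a nonlocal quantifier may be replaced by $\Diamond c(\alpha)$.**

Only such atoms are considered in this step. Let $X\in\mathcal K$ be nonempty, with least point $t_0$.

*(i) If $t_0\in S\subseteq X$ and $S$ satisfies $\alpha$, then $S$ satisfies $\Diamond c(\alpha)$.*

Suppose not, and write $c(\alpha)\setminus t_0=\{x_1,\dots,x_j\}$. By (2), $j\ge2$. Define a new relation by fixing the variables in $c(\alpha)\cap t_0$ to $1$ and imposing $m_i\le x_l$ for $i\neq l$, with fresh $m_1,\dots,m_j$. It belongs to $\mathcal K$, since any constant used is a projection of $X$.

Let $S'$ satisfy all $\Diamond m_i$ over this relation. On $c(\alpha)$, every point of $S$ lies below a point of $S'$, and every point of $S'$ lies above $t_0\in S$. Monotonicity, applied to the set of pairs $s\le s'$, shows that $S'$ satisfies $\alpha$. Thus $\bigwedge_i\Diamond m_i\models\alpha$. By (2), no single $\Diamond m_i$ entails $\alpha$. This violates (∗).

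*(ii) If a nonempty $S\subseteq X$ satisfies $\alpha$, then $X$ has a least point $t_\alpha\supseteq c(\alpha)$, and $S$ satisfies every $\beta$ with $c(\beta)\subseteq t_\alpha$.*

Suppose first that $t_\alpha$ exists and $c(\beta)\subseteq t_\alpha$. Project $X$ onto the variables of $\alpha,\beta$ and add an unconstrained $w$. Let $\Delta$ consist of the atoms $\delta(x,w)$ for those projected variables $x$ that are false in $t_0$.

If $\Diamond w$ is true and all of $\Delta$ is false, a $w$-point agrees with $t_0$. So (i) and (2) give
$$\alpha\wedge\Diamond w\models\beta\vee\bigvee\Delta.$$
If $S$ falsified $\beta$, this would violate (∗). The required witnesses are $S$ with $w=1$, $S$ with $w=0$, and $\{t_0\}$ with $w=1$.

If no point of $X$ contained $c(\alpha)$, the same argument with $\beta$ omitted would give a contradiction. So such a point exists, and a least one exists because $X$ is Horn.

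Write $\mathrm{Th}'$ for the values after the replacement. By (2), (i) and (ii), every nonempty $S\subseteq X$ satisfies
$$\mathrm{Th}'(S)=\mathrm{Th}(S\cup\{t_0\}),\qquad \mathrm{Th}(S)=\mathrm{Th}'(S\cup\{t_\alpha:S\text{ satisfies }\alpha\}).$$
Both constructions only enlarge $S$, so every $\mathrm{Live}_m(X)$ is unchanged. This proves (H). ∎

### 5.3 Bounded obstructions

Put $\kappa=k2^k+2$.

**Lemma 8.** In cases 3 and 4, one of the properties Horn, dual Horn and Krom is shared by all relations in $\mathcal K$ and all $\mathrm{Live}_m(X)$.

Moreover, prescribe points $s_1,\dots,s_m\in X$ and values for some atoms. If no tuple of $\mathrm{Live}_m(X)$ agrees with this prescription, then some set of at most $\kappa-1$ prescribed bits already agrees with no tuple. Consequently, prime implicates of $\mathrm{Lift}(X)$ have at most $\kappa$ literals.

*Proof.* Case (K) is immediate. By duality and Lemmas 4, 6 and 7, we may otherwise assume that $\mathcal K$ is Horn and compute $\mathrm{Live}_m(X)$ using a family in diamond form.

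For sets $c$ of at most $k$ variables, let $e_c$ be the value of $\Diamond c$. A vector $e$ is realized by a nonempty $S\subseteq X$ containing $s_1,\dots,s_m$ iff:

1. $e_c=1$ whenever $c=\emptyset$ or $c\subseteq s_i$ for some $i$;
2. $e_c=0$ whenever no point of $X$ contains $c$;
3. $e_c\le e_{c'}$ whenever every point of $X$ containing $c$ contains $c'$.

Necessity is clear. For sufficiency, take the $s_i$ and, for each $c$ with $e_c=1$, the least point of $X$ containing $c$.

Given two solutions, intersect their corresponding points $s_i$. Combine their vectors $e$ by $\wedge$ in form (+), and by $\vee$ in form (−). Conditions 1–3 persist, and atom values combine by $\wedge$. So $\mathrm{Live}_m(X)$ is Horn.

For the bound, assume no constantly false atom is prescribed true, since otherwise one bit suffices.

In form (+), take the least $e$ forced by conditions 1 and 3 and the atoms prescribed true. Each forced $1$ is explained by at most $k$ prescribed bits. Failure means that a forced entry violates condition 2, or that all conjuncts of an atom prescribed false are forced.

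In form (−), take the greatest $e$ allowed by conditions 2 and 3 and the atoms prescribed true. Each forced $0$ is explained by at most one atom. Failure means that condition 1 is violated, or that all conjuncts of an atom prescribed false are forced.

An atom has at most $2^k$ conjuncts, so $1+k2^k$ bits suffice in both forms. For $\mathrm{Lift}(X)$, one more bit excludes $S=\emptyset$. ∎

## 6. Upper bounds

All five problems reduce to satisfiability of normalized ontologies that have at least one individual and may also contain negative assertions $\neg x(a)$. We solve this problem.

**Cases 2 and 3.** In case 2, every quantifier is both down- and up-invariant, hence local. So in both cases $q\,r.(\bar x)$ is equivalent to $\top$, $\bot$, $\exists r.\top$ or $\neg\exists r.\top$.

For each individual $a$, introduce propositional variables for the names and for each $\exists r.\top$. Impose the axioms and concept assertions. Require $\exists r.\top$ at $a$ whenever some $r(a,b)$ is asserted.

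A model gives a satisfying assignment. An assignment gives a model with the asserted edges and an $r$-loop wherever $\exists r.\top$ is true. This proves membership in NP. In case 3, Lemma 4(c) makes the formula a 2-CNF, giving membership in NL.

**Case 4.** Let $X_0$ be the set of types satisfying the propositional axioms. Let $X_{j+1}$ consist of those $t\in X_j$ such that, for every role $r$, some $S\subseteq X_j$ gives $q(\bar x)$ the value $t(y)$ for all definitions $y\equiv q\,r.(\bar x)$. Reject if an empty set is reached. Each $X_j$ belongs to $\mathcal K$ and contains every type realized in any model.

We maintain a CNF for $X_j$ with the property from Lemma 8, so satisfiability tests take polynomial time. To obtain $X_{j+1}$, compute the prime implicates of $\mathrm{Lift}(X_j)$. For each role, add those whose atoms are all named for that role, replacing atoms by their names.

By Lemma 8, only clauses with at most $\kappa$ literals need testing. Validity of such a clause depends only on the projection of $X_j$ onto at most $k\kappa$ variables. A constant number of satisfiability tests computes that projection, and exhaustive search then decides validity.

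There are polynomially many possible clauses. So the sequence stabilizes in polynomial time, at some $X^*$. Linking each $t\in X^*$ to its witnessing sets makes $X^*$ a model of the TBox.

Now give each individual a copy of the variables, constrained to lie in $X^*$ and to satisfy its concept assertions. Suppose $a$ has asserted $r$-successors $b_1,\dots,b_m$ with $m\ge1$. Require its named $r$-atoms and the types of the $b_i$ to extend to a tuple of $\mathrm{Live}_m(X^*)$.

By Lemma 8, the prime implicates on these coordinates with at most $\kappa$ literals express this requirement. They are computed as above. The resulting CNF is again Horn, dual Horn or Krom.

Every model of the ontology satisfies this CNF. Conversely, given a solution, add the individuals to the model $X^*$. Link each to its asserted successors and to its witnessing sets in $X^*$. This gives a model of the ontology, so the problem is in P.

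## 7. Completing the proof of Theorem 1

### 7.1 The other lower bounds for NSUB

Axioms $x\sqsubseteq y$ encode graph reachability, which gives NL-hardness.

With conjunction, a guarded Horn 3-CNF has a proper solution iff its TBox does not entail $T\sqsubseteq F$. This gives P-hardness, and disjunction is dual. With both, arbitrary 3-CNFs give NP-hardness.

It remains to prove P-hardness when $\mathcal K$ has neither and some quantifier is nonlocal. Let $\mu$ be its diagonal, and put $M_rC=\mu\,r.(\mu\,r'.C)$ for a fixed extra role $r'$. By Lemma 7, $M_r$ is monotone. If $r$ is a total function and $r'$ is the identity, then $M_rC$ holds at $d$ iff $C$ holds at $r(d)$.

We reduce from derivability using facts and rules $p_1\wedge p_2\to p$, which is P-complete. For a fact $p$, add $u_p\sqsubseteq v_p$. For a rule, take fresh roles $r,s$ and add
$$u_p\sqsubseteq M_ru_{p_1},\qquad M_rv_{p_1}\sqsubseteq M_su_{p_2},\qquad M_sv_{p_2}\sqsubseteq v_p.$$
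If $p$ is derivable, monotonicity shows that $u_p\sqsubseteq v_p$ is entailed.

For the converse, take elements $\mathbf0$ and $\mathbf1$ where all names are false and true, respectively. For each underivable $p$, take an element $d_p$ where only $u_p$ is true. Interpret $r'$ as the identity. For the displayed rule, define the pair of $r$- and $s$-successors as follows:

- at $\mathbf1$, use $(\mathbf1,\mathbf1)$;
- at $d_p$, use $(d_{p_1},\mathbf0)$ if $p_1$ is underivable, and $(\mathbf1,d_{p_2})$ otherwise;
- elsewhere, use $(\mathbf0,\mathbf0)$.

This is a model violating $u_p\sqsubseteq v_p$ for every underivable $p$.

### 7.2 The four satisfiability problems

If $Z\ne\emptyset$, let $\mathcal J$ have domain $Z$. Give every name the value $z$ at $z$, and let every role link $z$ to $S_z$. By induction, every concept has value $z$ at $z$. This proves the triviality claims; for ontologies, map all individuals to $1$.

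Next we show:
$$z\notin Z\quad\Longrightarrow\quad\text{the unary relation }\{1-z\}\text{ belongs to }\mathcal K.\tag{3}$$
Let $Z'=\{z:\{1-z\}\notin\mathcal K\}$. If a nonempty $R\in\mathcal K$ omits $\bar0$, then $\exists\bar x\,[R(\bar x)\wedge\bigwedge_lx_l\le y]$ defines $\{1\}$. The dual statement also holds. So, for $z\in Z'$, every nonempty relation in $\mathcal K$ contains the all-$z$ tuple.

If $Z'$ is nonempty, it is itself a unary relation in $\mathcal K$. Applying the last observation to the graphs and to $\mathrm{Lift}(Z')$ gives $Z'\subseteq Z$. This proves (3).

Now take an NSUB instance $\mathcal T\not\models u\sqsubseteq v$. We construct $\mathcal T'\supseteq\mathcal T$ and concepts $C,D$ such that:

- in any model of $\mathcal T'$, if $C\setminus D$ is nonempty, then so is $u\setminus v$;
- if some model of $\mathcal T$ has an element $d\in u\setminus v$, then some model of $\mathcal T'$ has $C$ universal and $D$ empty.

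There are four cases.

1. *All quantifiers are local.* Take $C=u$ and $D=v$. Restrict the model to $d$, with a loop for each role on which $d$ had a successor.
2. *Some $q$ is nonlocal and $\mathcal K$ has conjunction.* For fresh $\bar x,\bar y$, impose $x_l\le u$, $y_l\le u$ and $v\to\bar x=\bar y$. Take $C=q\,r.(\bar x)$ and $D=q\,r.(\bar y)$, with $r$ fresh. Any element with $\bar x\neq\bar y$ lies in $u\setminus v$. Conversely, choose nonempty $S^j$ with $q(S^j)=j$. Give copies of $d$ the values in $S^1\times S^0$, use zeros elsewhere, and link every element to these copies.
3. *Some $q$ is nonlocal and $\mathcal K$ has disjunction.* Proceed in the same way with $v\le x_l$, $v\le y_l$ and $\neg u\to\bar x=\bar y$, using ones elsewhere.
4. *Some $q$ is nonlocal and $\mathcal K$ has neither.* With $\mu$ its diagonal and $r$ fresh, take $C=\mu\,r.u$ and $D=\mu\,r.v$, exchanged if $\mu$ is antitone. Link every element to $d$ alone.

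If $1\notin Z$, then (3) and Lemma 3 let us require $D$ to be empty and ask whether $C$ is satisfiable. This reduces NSUB to TCSAT, and hence to OSAT and OCSAT. If $Z=\emptyset$, we can also require $C$ to be universal, which reduces NSUB to TSAT.

Finally, suppose $1\in Z$ but $S_1$ cannot contain $1$. Take a fresh name $w$ and a fresh role $r$. Require $w$ to take values in $Z$, which (3) permits. Add $v\sqsubseteq q\,r.(w,\dots,w)$ for every $q\in Q$, and assert $u(a)$, $r(a,b)$ and $w(b)$.

In any model, the $w$-values at the successors of $a$ form a subset of $Z$ containing $1$. So some diagonal is false at $a$, and $a\in u\setminus v$.

Conversely, given $d\in u\setminus v$, make $w$ true throughout its model and add a disjoint copy of $\mathcal J$. Interpret $r$ by linking every element to $S_1$, and $d$ also to $1$. Put $a=d$ and $b=1$. This reduces NSUB to OSAT, and hence to OCSAT.

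### 7.3 Deciding the criterion

The conditions on $Z$ and on individual quantifiers are finite checks. Let $\mathcal K_0\subseteq\mathcal K$ be defined like $\mathcal K$, but lifting only relations of arity at most $n_0=8k^22^k$.

A nonempty relation $R$ is pp-definable from a finite set of relations (including equality) iff it is preserved by all $|R|$-ary operations preserving that set [12]. This is decidable. Hence finite iteration computes generators for $\mathcal K_0$, and we can determine which case it gives.

If it gives case 1 or 2, then $\mathcal K$ gives the same case. Otherwise, Section 5 applies to $\mathcal K_0$: each auxiliary relation lifted there has arity at most $n_0$. So, for every nonempty $X\in\mathcal K_0$, the relation $\mathrm{Lift}(X)$ is the conjunction of its projections onto at most $\kappa$ atoms.

Each such projection is obtained from the lift of a projection of $X$ of arity at most $k\kappa\le n_0$. Thus $\mathcal K_0$ is closed under all lifts and equals $\mathcal K$. This completes the proof of Theorem 1. ∎

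## 8. Applications

**Proof of Corollary 2.** For ∃ and ∀ we can take $S_z=\{z\}$. This gives the triviality conditions.

Let $Q=\emptyset$. If $B$ is contained in $\mathsf N$, $\mathsf E$ or $\mathsf V$, then all relations in $\mathcal K$ are Krom, Horn or dual Horn, respectively. Lemma 4(b), its dual, and Lemma 4(c) give the rest of the first row.

Let $Q=\{\exists\}$. This quantifier is down-invariant but not up-invariant. For Horn $X$, the set $\{s\wedge s':s\in S,\ s'\in S'\}$ realizes $\mathrm{Th}(S)\wedge\mathrm{Th}(S')$. So $B\subseteq\mathsf E$ gives case 4.

If $B\not\subseteq\mathsf E$, Lemma 4(a) yields disjunction or the relation $x\vee y$. Over the latter, $\Diamond w\to\Diamond x\vee\Diamond y$ is a prime implicate of the lift, which again yields disjunction. So case 1 applies. The row for $\{\forall\}$ is dual.

With both quantifiers, $\Diamond x\wedge\Box y\to\Diamond y$ is a prime implicate of a lift. Hence $\mathcal K$ has conjunction, and ∀ is not down-invariant. ∎

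The following three examples lie outside the classifications in [1, 3].

**One unary quantifier can be hard on its own.** Let $B=\emptyset$ and let the only quantifier be contingency, $\nabla r.C=\exists r.C\sqcap\exists r.\neg C$. Over $x\le y\le z$, the clause $\nabla x\wedge\nabla z\to\nabla y$ is prime. Since $\nabla$ is not down-invariant, subsumption is EXPTIME-complete without any Boolean operator or constant.

**Full negation can be tractable.** Take $B=\{\neg,\top,\bot\}$ and the quantifier $\exists r.\top\sqcap\forall r.C$. For Krom $X$, the relation $\mathrm{Live}_0(X)$ is Krom by the first argument in Step 3, and Horn by taking unions. Adding $\mathrm{Th}(\emptyset)=\bar0$ only replaces each positive unit clause $\alpha$ by all clauses $\beta\to\alpha$. So $\mathcal K$ is Krom and all five problems are P-complete. With plain ∀ they are EXPTIME-complete. Hemaspaandra [13] found a related effect of seriality without TBoxes.

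**Conjunction with a negative quantifier can be tractable.** Take $B=\{\sqcap,\top,\bot\}$ and the down-invariant quantifier $\neg\exists r.C$. Since $\mathrm{Th}(S\cup S')=\mathrm{Th}(S)\wedge\mathrm{Th}(S')$, all relations in $\mathcal K$ are Horn. All five problems are P-complete.
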